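\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{C}P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Almost maximal diameter]{K\"ahler manifolds with positive bisectional curvature and almost maximal diameter}
\author{Claude}
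\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a K\"ahler manifold with positive bisectional curvature has almost maximal diameter if and only if its first eigenvalue is almost minimal, and if and only if two complementary linear subspaces are at almost maximal distance. Non-collapsed limits of such manifolds are K\"ahler joins, and collapsed limits admit submetries onto spherical joins. We deduce, with no assumption on the volume, that almost maximal radius forces the manifold to be Gromov-Hausdorff close to the complex projective space.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$. We write $\BK\geq 2$ if
\begin{equation}\label{eq:bk}
\Rm(v,Jv,Jw,w)\ \geq\ 2\big(|v|^2|w|^2+\langle v,w\rangle^2+\langle Jv,w\rangle^2\big)
\end{equation}
for all real tangent vectors $v,w$. Equality holds for the Fubini-Study metric $\omega_{\PP^n}=\frac12\ddbar\log|z|^2$. Under \eqref{eq:bk}, $M$ is biholomorphic to $\PP^n$ (cf.\ \cite{Mori,SY}), so it makes sense to speak of its linear subspaces. Also $\Rc\geq 2(n+1)\omega$, and hence the non-zero eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ of the Riemannian Laplacian satisfy the Lichnerowicz bound $\lambda_1\geq 4(n+1)$. For the diameter one has the following.

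\begin{thm}[Li-Wang \cite{LW}, Datar-Seshadri \cite{DS}]\label{DS}
If $\BK\geq2$, then $\diam(M)\leq\pi/2$, with equality only if $(M,\omega)$ is isometric to $(\PP^n,\omega_{\PP^n})$.
\end{thm}

The equality case is not stable. Chan, Conlon and Lai \cite{CCL} constructed metrics with $\BK\geq2$ which collapse to the interval $[0,\pi/2]$, as well as non-collapsing ones which have diameter tending to $\pi/2$ and stay away from $\omega_{\PP^n}$. This leaves two questions. What do the manifolds of almost maximal diameter look like, and which metric condition does force closeness to $\PP^n$? We address both in this paper.

\begin{thm}\label{main}
Let $(M_i^n,\omega_i)$ be a sequence of compact K\"ahler manifolds with $\BK\geq2$. The following are equivalent.
\begin{enumerate}
\item $\diam(M_i)\to\pi/2$.
\item $\lambda_1(M_i)\to4(n+1)$.
\item There are non-empty linear subspaces $P_i,Q_i\subset M_i$ such that
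$$\dim P_i+\dim Q_i=n-1\quad\text{and}\quad \min_{p\in P_i,\,q\in Q_i}d(p,q)\to\pi/2.$$
\end{enumerate}
\end{thm}

To describe the limits, let $V=\CC^{n+1}$ and write
$$\omega=\tfrac12\ddbar\log r^2,\qquad r:V\setminus\{0\}\to(0,\infty),\qquad r(\lambda z)=|\lambda|^c\,r(z).$$
Here $[\omega]=c[\omega_{\PP^n}]$, and the Ricci bound gives $0<c\leq1$. The form $\frac12\ddbar r^2$ defines a cone metric on $V$. Its link $Y=\{r=1\}$ carries an isometric circle action, the Reeb flow, whose orbits have length $2\pi c$ and whose quotient is $M$. Recall that the spherical join $Y_1*Y_2$ is the link of the product of the cones over $Y_1$ and $Y_2$, and that a submetry is a map which takes each closed ball $\overline B(x,s)$ onto the closed ball of radius $s$ about the image of $x$.

\begin{thm}\label{join}
Suppose that the conditions of Theorem \ref{main} hold. After passing to a subsequence, $c_i\to c_\infty$, the manifolds $M_i$ and their links converge in the Gromov-Hausdorff sense to spaces $M_\infty$ and $Y_\infty$, and there are non-empty closed Reeb invariant sets $Y_1,Y_2\subset Y_\infty$ and an equivariant submetry
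$$\Phi:Y_\infty\to Y_1*Y_2$$
which is the identity on $Y_1\cup Y_2$. If $c_\infty=0$, then $M_\infty=Y_\infty$. If $c_\infty>0$, then $\Phi$ is an isometry, so that $M_\infty$ is the K\"ahler join
$$M_\infty=(Y_1*Y_2)/S^1.$$
In this case, for suitable identifications of $M_i$ with $\mathbb P(V)$, there is a decomposition $V=V_1\oplus V_2$ such that $Y_j=Y_\infty\cap V_j$ and the potentials converge locally uniformly to a function satisfying
$$r_\infty^2(z,w)=r_\infty^2(z,0)+r_\infty^2(0,w).$$
Moreover each $\mathbb P(V_j)\subset M_\infty$ is a Gromov-Hausdorff limit of smooth K\"ahler metrics on $\mathbb P(V_j)$ with $\BK\geq2$.
\end{thm}

Stability is restored if the diameter is replaced by the radius, $\rad(M)=\min_p\max_q d(p,q)$.

\begin{thm}\label{radius}
Let $(M_i^n,\omega_i)$ be a sequence of compact K\"ahler manifolds with $\BK\geq2$. The following are equivalent.
\begin{enumerate}
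\item $\rad(M_i)\to\pi/2$.
\item $\lambda_{n+1}(M_i)\to4(n+1)$.
\item $(M_i,\omega_i)$ converges to $(\PP^n,\omega_{\PP^n})$ in the Gromov-Hausdorff sense.
\end{enumerate}
\end{thm}

Theorems \ref{main} and \ref{radius} assume no lower bound on the volume. Example \ref{ex:model} shows that every $c_\infty\in[0,1]$ occurs in Theorem \ref{join}, and that $\lambda_{n+1}$ cannot be replaced by $\lambda_n$ in Theorem \ref{radius}. We do not know whether $\Phi$ must also be an isometry when $c_\infty=0$, and we do not claim that every K\"ahler join is a limit.

\begin{rem}
Our normalization is that of \cite{CCL}. Multiplying the metric by $2$ gives the one in \cite{DS}, where the curvature bound is $1$ and the maximal diameter is $\pi/\sqrt2$.
\end{rem}

For Riemannian manifolds with a positive Ricci lower bound, the equivalence of diameter and eigenvalue pinching is due to Cheng \cite{Cheng} and Croke \cite{Croke}, and Cheeger and Colding \cite{CC1} showed that the limits are spherical suspensions. The round sphere is singled out by almost maximal radius (Colding \cite{Col}), or by pinching several eigenvalues (Petersen \cite{Pet}, Aubry \cite{Aub}). Our results are the K\"ahler counterparts of these theorems. The Riemannian theory starts from the fact that $d_p+d_q$ is almost constant when $d(p,q)$ is almost maximal. This is false on $\PP^n$ itself if $n\geq2$, since the geodesics from $p$ to $q$ only fill out a line.

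Before \cite{DS}, rigidity in Theorem \ref{DS} had been obtained by Liu and Yuan \cite{LY} under a volume hypothesis, and by Tam and Yu \cite{TY} assuming that two complex submanifolds whose dimensions add up to $n-1$ are at maximal distance. Theorem \ref{main} says that an approximate form of the latter hypothesis is forced by a single pair of almost antipodal points. If only the Ricci curvature is bounded below, closeness to $\PP^n$ follows from almost maximal volume \cite{DSS}, a result that we use, or from pinching about $n^2$ eigenvalues \cite{CWZ,Wang}.

Our strategy is as follows. By a result of Lott \cite{Lott}, $r^2\cos^2d_q$ is plurisubharmonic on the cone. We apply $(1-\Delta)^{-1}$ to it. This preserves plurisubharmonicity, as the heat flow does in the work of Ni and Tam \cite{NT}. The resulting function is bounded on a very large disc in the complex line over $p$, and hence is almost constant near the centre. Its expansion at the vertex then produces an almost minimal eigenvalue. In the spirit of Gallot \cite{Gal}, the eigenfunctions give almost parallel tensors on the cone, and in the limit these form a matrix algebra. Parallel projections alone do not split a singular cone, as $(\CC^a\times\CC^b)/\{\pm1\}$ shows. We therefore approximate the flows generated by this algebra by linear flows on $V$, with errors that do not depend on the volume. The use of the $L^2$-estimate on the tangent bundle to produce holomorphic vector fields is borrowed from Liu \cite{Liu}.

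\section{Plurisubharmonic functions on the cone and the first eigenvalue}

Put $N=n+1$. Let $\cC$ denote $V$ with the cone metric, $o$ its vertex, and $E=r\partial_r$. Then $\nabla E=\mathrm{Id}$, and $JE$ generates the Reeb flow. The projection $Y\to M$ is a Riemannian submersion with geodesic fibres, and we regard functions on $M$ as $\CC^*$-invariant functions on $\cC\setminus\{o\}$. The curvature tensor of $\cC$ is $r^2$ times the pull-back of $\Rm-\Rm_0$, where $\Rm_0$ is the tensor giving equality in \eqref{eq:bk}. So $\cC\setminus\{o\}$ has non-negative bisectional curvature, and $\Rc_Y\geq2n$. Integrals and norms over $M$ and $Y$ are always taken with respect to the \emph{normalized} volume. If $U$ is a vector field on $\cC$ such that $r^{-m}U$ is parallel along rays, then
\begin{equation}\label{eq:div}
\int_Y\Div U=(2N-1+m)\int_Y\langle U,E\rangle.
\end{equation}

For a function $u$ on $\cC$ write $\frac12\Hess u=H[u]+B[u]$, where the symmetric endomorphisms $H[u]$ and $B[u]$ commute and anti-commute with $J$ respectively. We view $H[u]$ as a Hermitian endomorphism, and $\tr$ is the complex trace. Then $\Delta u=4\tr H[u]$, and $\Div H[u]=\nabla\tr H[u]$ since $\ddbar u$ is closed. Let $e_a$ be a unitary eigenbasis of $H=H[u]$ at a point, with eigenvalues $h_a$, and let $K_{ab}=\Rm(e_a,Je_a,Je_b,e_b)\geq0$. As the Hodge Laplacian commutes with $\partial\dbar$, the Weitzenb\"ock formula gives
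\begin{equation}\label{eq:weitz}
\langle(\Delta H)e_a,e_a\rangle=\langle H[\Delta u]e_a,e_a\rangle+2\sum_bK_{ab}(h_a-h_b).
\end{equation}

From now on $M_i$ is a sequence with $\BK\geq2$. We usually omit the index $i$. Constants $C$ are independent of $i$, and $o(1)$ refers to $i\to\infty$. Since $\Rc\geq0$ and $\diam\leq\pi/2$, the doubling, Poincar\'e and mean value inequalities and the heat kernel upper bound hold on $M$ with uniform constants.

Passing to a subsequence, we assume that $c$, $M$, $Y$ and $\cC$ converge to $c_\infty$, $M_\infty$, $Y_\infty$ and $\cC_\infty$. The Reeb flows converge to an isometric flow on $Y_\infty$ with orbit space $M_\infty$. It is $2\pi c_\infty$-periodic if $c_\infty>0$ and trivial if $c_\infty=0$. We also assume that each $\lambda_j$ converges in $[4N,\infty]$, and let $k\geq0$ be the number of $j\geq1$ for which the limit is $4N$. This number is finite, because $\lambda_j\geq C^{-1}j^{1/n}$. Let $\varphi_0=1,\varphi_1,\dots$ be orthonormal eigenfunctions and put
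$$\cE=\mathrm{span}(\varphi_0,\dots,\varphi_k).$$
The functions $\varphi_0,\dots,\varphi_k$ are uniformly bounded and uniformly Lipschitz, so we may assume that they converge uniformly to functions on $M_\infty$. Let $\cE_\infty$ be the span of the limits.

\begin{prop}\label{prop:eigen}
If $p,q\in M_\infty$ and $d(p,q)=\pi/2$, then there is $\psi\in\cE_\infty$ with $\psi\geq0$, $\psi(p)=0$ and $\psi\not\equiv0$. In particular $k\geq1$.
\end{prop}

\begin{proof}
We denote approximating points in $M$ also by $p,q$, and choose $\delta=\delta_i>0$ tending to zero with $d(p,q)\geq\pi/2-\delta$. By \cite[Proposition 3.6]{Lott}, $\omega+\frac12\ddbar\log\cos^2d_q\geq0$ as a current. The same then holds with $\cos^2d_q+\vep$ in place of $\cos^2d_q$, and it holds strictly with $(\cos^2d_q+\vep)^{1-\vep}$. By Richberg's theorem \cite[Ch.\ I, \S5]{Dem} there is a smooth function $\varphi>0$ on $M$ such that
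$$|\varphi-\cos^2d_q|\leq\delta^2,\qquad f=r^2\varphi\ \text{ is plurisubharmonic}.$$
Let $b_j=\int\varphi\varphi_j$. By volume comparison $b_0\geq C^{-1}$. So along a subsequence $\sum_{j\leq k}b_j\varphi_j$ converges to some non-zero $\psi\in\cE_\infty$.

We use the following maximum principle on $\cC\setminus\{o\}$. \emph{If $w$ is continuous, $w/(1+r^2)$ is bounded above, and $\Delta w\geq w$ in the barrier sense wherever $w>0$, then $w\leq0$.} Indeed, $\beta=r^{-2n}+r^4+C$ satisfies $\Delta\beta<\beta$ if $C$ is large, so $w-\vep\beta$ cannot have a positive maximum.

Since $(1-\Delta)(r^2+4N)=r^2$, solving Dirichlet problems on an exhaustion by annuli gives a smooth Reeb invariant function $u$ on $\cC\setminus\{o\}$ with
$$u-\Delta u=f,\qquad 0\leq u\leq C(1+r^2).$$
We write $u=u(r,x)$ with $x\in M$.

\smallskip
\emph{Step 1. The expansion at the vertex.} The coefficient $F_j(r)=\int u(r,\cdot)\varphi_j$ solves $L_jF_j=b_jr^2$, where $L_j=1-\Delta+\lambda_jr^{-2}$ and $\lambda_0=0$. Fix $\alpha\in(2,3)$ and $\gamma\in(0,1)$ such that $\lambda_{k+1}\geq\alpha(\alpha+2n)+\gamma$ for large $i$. We have $L_jr^2=r^2+\lambda_j-4N$, and for $j>k$ also $L_jr^\alpha\geq r^\alpha+\gamma r^{\alpha-2}\geq\gamma r^2$. The maximum principle gives $F_0=b_0(r^2+4N)$ and
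\begin{align*}
|F_j|&\leq|b_j|r^2,\qquad |F_j-b_jr^2|\leq|b_j|(\lambda_j-4N)&&(j\geq1),\\
|F_j|&\leq\gamma^{-1}|b_j|r^\alpha&&(j>k).
\end{align*}
Thus $u^\perp=u-\sum_{j\leq k}F_j\varphi_j$ satisfies $\|u^\perp(r,\cdot)\|_{L^2}\leq Cr^\alpha$ and $|(1-\Delta)u^\perp|\leq Cr^2$. The mean value inequality on balls of radius $r/2$ gives $|u^\perp|\leq Cr^\alpha$ for $r\leq1$. Hence
\begin{equation}\label{eq:expansion}
\Big|u-4Nb_0-r^2\sum_{j\leq k}b_j\varphi_j\Big|\leq Cr^\alpha+o(1)\qquad(r\leq1).
\end{equation}

\emph{Step 2. $u$ is plurisubharmonic.} In this step $i$ is fixed. By Step 1, $\|u(r,\cdot)-4Nb_0\|_{L^2}\leq Cr^2$. Rescaled interior estimates show that $H[u]$ is bounded near $o$, and interior estimates on unit balls show that it is $O(r^2)$ at infinity. Let $h_1$ be its least eigenvalue. Extend $e_1$ by parallel transport along geodesics from the given point. Since $H[\Delta u]=H[u]-H[f]\leq H[u]$, formula \eqref{eq:weitz} gives $\Delta h_1\leq h_1$ in the barrier sense. So $h_1\geq0$ by the maximum principle. Restricting $u$ to complex lines through $o$, we see that $u(r,x)$ is a convex and non-decreasing function of $\log r$.

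\smallskip
\emph{Step 3. The line over $p$.} We have $\cos d_q\leq\delta+d_p$, and so $\varphi\leq3\delta^2+2d_p^2$. Let $D$ be the distance in $\cC$ from a point over $p$ with $r=\delta^{-1}$. Then $D\geq r\sin d_p\geq\frac2\pi rd_p$, whence $f\leq3\delta^2r^2+5D^2$. The cosine law and Laplacian comparison on $Y$ give $\Delta D^2\leq4N$. By the maximum principle,
$$u\leq3\delta^2(r^2+4N)+5(D^2+4N),$$
and in particular $u(\delta^{-1},p)\leq C$. For fixed $0<s<r\leq1$, convexity now yields
$$u(r,p)-u(s,p)\leq C\,\frac{\log(r/s)}{\log(\delta^{-1}/s)}=o(1).$$
Insert \eqref{eq:expansion}, and let $i\to\infty$ and then $s\to0$. We obtain $r^2\psi(p)\leq Cr^\alpha$. In the same way, monotonicity in $r$ gives $r^2\psi\geq-Cr^\alpha$ on all of $M_\infty$. Since $\alpha>2$, letting $r\to0$ finishes the proof.
\end{proof}

\begin{ex}[The toric models]\label{ex:model}
Given $c\in(0,1]$ and $\vep>0$, let $\Sigma$ be the plane with the metric
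$$g=\frac{dx^2}{\theta(x)}+\theta(x)\,dy^2,\qquad\theta(x)=2x+\vep\big(1-e^{-(2/c-2)x/\vep}\big),$$
where $x\geq0$ and $y\in\RR/2\pi c\mathbb Z$. It is smooth because $\theta'(0)=2/c$. Its curvature is $-\theta''/2\geq0$, and $\Hess x=\frac12\theta'g\geq g$. On $\Sigma^N$ let $\mu=\sum x_j$ and $S=\Hess\mu$. The K\"ahler quotient $\{\mu=\frac12\}/S^1$ is $\PP^n$ with a metric in the class $c[\omega_{\PP^n}]$. By the formulas of Gauss and O'Neill, its bisectional curvature exceeds that of $\Sigma^N$ by
$$2|\nabla\mu|^{-2}\big(S(v,v)S(w,w)+S(v,w)^2+S(Jv,w)^2\big).$$
Here $|\nabla\mu|^2\leq1+N\vep$. Also $S\otimes S\geq g\otimes g$ as Hermitian forms, and we evaluate this on $v\otimes w+w\otimes v$. It follows that $\BK\geq2$ after the metric is divided by $1+N\vep$.

The moment map $(x_j)$ pushes the volume forward to a multiple of Lebesgue measure on the simplex. Before rescaling, with $\theta_j=\theta(x_j)$,
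$$\Big|\nabla\sum a_jx_j\Big|^2=\sum a_j^2\theta_j-\Big(\sum a_j\theta_j\Big)^2\Big/\sum\theta_j.$$
As $\vep\to0$ this converges, uniformly in $c$, to the corresponding expression for $\omega_{\PP^n}$. For $\omega_{\PP^n}$ the functions with $\sum a_j=0$ form an $n$-dimensional space of first eigenfunctions. By the min-max principle $\lambda_n\to4N$ as $\vep\to0$, while $c$ may tend to any number in $[0,1]$.
\end{ex}

\section{Almost parallel tensors and linear flows on $\CC^{n+1}$}

Let $\varphi$ be a smooth function on $M$, and put $f=r^2\varphi$, $H=H[f]$, $B=B[f]$. Homogeneity and Reeb invariance give $\nabla_E\nabla f=\nabla f$ and $\nabla_{JE}\nabla f=J\nabla f$. Hence $BE=0$ and
\begin{equation}\label{eq:euler}
\nabla f=2HE,\qquad f=\langle HE,E\rangle.
\end{equation}
The tensors $H$ and $B$ are Reeb invariant and parallel along rays. Their norms are taken on $Y$.

\begin{prop}\label{prop:bochner}
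If $\varphi=\varphi_j$ with $j\leq k$, then $|H|\leq C$ and $\int(|B|^2+|\nabla H|^2)\to0$.
\end{prop}

\begin{proof}
For $j=0$ we have $H=\mathrm{Id}$ and $B=0$. Otherwise let $\lambda=\lambda_j=4N+\eta$, so that $\eta\to0$ and $\Delta f=-\eta\varphi$. On horizontal vectors, $2B$ is the $J$-anti-invariant part of $\Hess_M\varphi$. The square of the $L^2$-norm of the $J$-invariant part is $\frac12\int(\Delta\varphi)^2$, so Bochner's formula gives
$$4\int|B|^2=\tfrac12\lambda^2-\int\Rc(\nabla\varphi,\nabla\varphi)\leq\tfrac12\lambda\eta.$$
We also get $\int|H|^2\leq C$, where $|H|^2=\tr H^2$. By \eqref{eq:weitz},
\begin{equation}\label{eq:subh}
\tfrac12\Delta|H|^2=|\nabla H|^2+\sum_{a,b}K_{ab}(h_a-h_b)^2-\eta\tr(H[\varphi]H).
\end{equation}
Since $\varphi=r^{-2}f$, \eqref{eq:euler} shows that $|H[\varphi]|\leq C|H|$ on $Y$. Now $|H|^2$ is a function on $M$. Integrating \eqref{eq:subh} gives $\int|\nabla H|^2\leq C\eta$, and the mean value inequality applied to $\Delta|H|^2\geq-C|H|^2$ gives $|H|\leq C$.
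\end{proof}

\begin{prop}\label{prop:algebra}
After passing to a subsequence, there is a $*$-algebra $\cA$ of complex $N\times N$ matrices, containing $I$ and of dimension $k+1$, with the following property. There are linear isomorphisms $G\mapsto\varphi_G$ from the Hermitian part of $\cA$ onto $\cE$, independent of $i$ in the basis $\varphi_0,\dots,\varphi_k$, such that $\varphi_I=1$ and
\begin{equation}\label{eq:mult}
\|H_GH_{G'}-H_{GG'}\|_{L^2}\to0\qquad(G,G'\in\cA).
\end{equation}
Here $f_G=r^2\varphi_G$ and $H_G=H[f_G]$ for Hermitian $G$, and $H_{\sqrt{-1}G}=JH_G$.
\end{prop}

\begin{proof}
Let $H_j=H[r^2\varphi_j]$, $0\leq j\leq k$. By Proposition \ref{prop:bochner} and the Poincar\'e inequality, along a subsequence the trace of each word in the $H_j$ converges in $L^2$ to a constant. Choose points at which all these traces converge to those constants, and unitary frames at these points. Along a further subsequence the $H_j$ converge there to Hermitian matrices $G_j$, and
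\begin{equation}\label{eq:words}
\|\mathfrak p(H_0,\dots,H_k)\|_{L^2}\to|\mathfrak p(G_0,\dots,G_k)|
\end{equation}
for every non-commutative polynomial $\mathfrak p$. By \eqref{eq:euler} the $G_j$ are linearly independent. Let $\cA$ be their complex span, and set $\varphi_{G_j}=\varphi_j$. In view of \eqref{eq:words}, it is enough to show that if $T$ is a self-adjoint polynomial in the $H_j$, then $\|T-\sum a_jH_j\|_{L^2}\to0$ along a subsequence, for some real constants $a_j$.

The tensor $T$ is bounded and $\|\nabla T\|_{L^2}\to0$. The function $\tau=r^{-2}\langle TE,E\rangle$ descends to $M$, and for $v$ tangent to $Y$,
\begin{equation}\label{eq:dtau}
d\tau(v)=2\langle TE,v\rangle+\langle(\nabla_vT)E,E\rangle.
\end{equation}
If $\chi$ is a function on $M$, then applying \eqref{eq:div} to $\chi TE$ gives
\begin{equation}\label{eq:weak}
\int\big(\langle\nabla\tau,\nabla\chi\rangle-4N\tau\chi\big)=-4\int\chi\tr T+o(1)\|\chi\|_{W^{1,2}}.
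\end{equation}
Take for $\chi$ the component of $\tau$ orthogonal to $\cE$. It has mean zero, so by the Poincar\'e inequality the right side is $o(1)\|\chi\|_{W^{1,2}}$. The left side is at least $C^{-1}\|\chi\|^2_{W^{1,2}}$, because $\lambda_{k+1}$ stays away from $4N$. Hence along a subsequence $\|\tau-\sum a_j\varphi_j\|_{W^{1,2}}\to0$ for some constants $a_j$. By \eqref{eq:dtau}, $T'=T-\sum a_jH_j$ satisfies $\|T'E\|_{L^2}\to0$. Finally, \eqref{eq:weak} for $T'^2$ and $\chi=1$ reads $\int|T'|^2=N\int|T'E|^2+o(1)$.
\end{proof}

If $G\geq0$, then $\varphi_G=|H_{\sqrt G}E|^2+o(1)$ in $L^2(Y)$. Since $\varphi_G$ is uniformly Lipschitz, it follows that
\begin{equation}\label{eq:positive}
G\geq0\quad\Longrightarrow\quad\min\varphi_G\geq-o(1).
\end{equation}
The next proposition is the link between $\cA$ and the linear structure of $V$. The estimate in it is pointwise, although the sequence may collapse.

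\begin{prop}\label{prop:flow}
There are complex linear maps $\cA\to\mathrm{End}(V)$, $Z\mapsto\xi_Z$, depending on $i$, such that for every $Z\in\cA$ and every Hermitian $G\in\cA$,
$$f_G\circ e^{t\xi_Z}=f_{G(t)}+o(1)\,r^2,\qquad G(t)=e^{tZ^*}Ge^{tZ},$$
uniformly on $V$ and for $t$ in bounded subsets of $\RR$.
\end{prop}

\begin{proof}
Let $X_Z=H_ZE$. For Hermitian $Z$ this is $\frac12\nabla f_Z$. Its $(1,0)$-part is a section of the bundle $\mathcal T\cong V\otimes\mathcal O(1)$ over $M$ whose sections are the $\CC^*$-invariant $(1,0)$-vector fields on the cone. Give $\mathcal T$ the norm $r^{-1}|\cdot|$. Then $|\dbar X_Z^{1,0}|\leq C|B[f_Z]|$. If $\Theta$ is the curvature form of the cone, then $\mathcal T$ has curvature $\Theta+2\omega\otimes\mathrm{Id}$, and $K_M^{-1}$ has curvature $\tr\Theta+2N\omega$. As $\Theta$ is Griffiths semi-positive, $\Theta+\tr\Theta\otimes\mathrm{Id}$ is Nakano semi-positive by the pointwise inequality of Demailly and Skoda \cite[Ch.\ VII, \S8]{Dem}. So the curvature of $\mathcal T\otimes K_M^{-1}$ is at least $\omega\otimes\mathrm{Id}$ in the sense of Nakano. The $L^2$-estimate \cite[Ch.\ VIII, \S6]{Dem} gives a holomorphic section of $\mathcal T$ within distance $C\|B[f_Z]\|_{L^2}$ of $X_Z^{1,0}$. Holomorphic sections of $\mathcal T$ are linear vector fields on $V$, which we identify with matrices. Doing this for a Hermitian basis of $\cA$ and extending linearly, we obtain $\xi_Z$ with
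$$\|\xi_Z-X_Z\|_{L^2}\to0\qquad(Z\in\cA).$$

Fix $Z$ and drop it from the notation. By Proposition \ref{prop:bochner} there is a bounded neighbourhood $\mathcal U$ of $I$, independent of $i$, such that $f_G$ is positive and plurisubharmonic for Hermitian $G\in\mathcal U$. For such $G$ the function $v_t=f_G\circ e^{t\xi}$ is again plurisubharmonic and of the form $r^2\phi_t$ with $\phi_t>0$. Thus $\Delta\phi_t\geq-4N\phi_t$ on $M$, and therefore
\begin{equation}\label{eq:psh}
\sup_Yv_t+\|\nabla v_t\|_{L^2}\leq C\int_Yv_t.
\end{equation}
We have $\partial_tv_t=\xi(v_t)$. On the other hand, by \eqref{eq:euler} and \eqref{eq:mult},
$$X(f_{G(t)})=2\langle H_{G(t)}E,H_ZE\rangle=f_{Z^*G(t)+G(t)Z}+o(1)=\partial_tf_{G(t)}+o(1)$$
in $L^2(Y)$. So $h_t=v_t-f_{G(t)}$ satisfies
$$\|\partial_th_t-X(h_t)\|_{L^1}\leq\|\xi-X\|_{L^2}\|\nabla v_t\|_{L^2}+o(1)\leq o(1)\big(1+\|h_t\|_{L^1}\big).$$
Since $X$ and $\Div X$ are bounded on $Y$, \eqref{eq:div} applied to $|h_t|X$ gives $|\int_YX(|h_t|)|\leq C\|h_t\|_{L^1}$. As $h_0=0$, Gr\"onwall's inequality shows that $\|h_t\|_{L^1}\to0$, uniformly for $G\in\mathcal U$ and bounded $t$.

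By \eqref{eq:psh} the functions $\phi_t$ are now uniformly bounded. Hence $h=r^{-2}h_t$ satisfies $\Delta h\geq-C$ on $M$, and for each $s>0$,
$$h\leq e^{s\Delta}h+Cs\leq C(s)\|h\|_{L^1}+Cs.$$
This proves that $f_G\circ e^{t\xi}\leq f_{G(t)}+o(1)r^2$, and in particular that $r^2\circ e^{t\xi}\leq Cr^2$. If $G$ is close to $I$ and $|t|$ is small, then $G(t)\in\mathcal U$ as well. Applying the inequality to $G(t)$ and $-t$, and composing with $e^{t\xi}$, we get the reverse inequality. Linearity in $G$ and iteration in $t$ give the general case.
\end{proof}

Suppose now that $k\geq1$. Then $\cA$ contains an orthogonal projection $\Pi\neq0,I$. For any such projection we write
$$f_2=f_\Pi,\qquad f_1=f_{I-\Pi}=r^2-f_2,\qquad\xi=\xi_\Pi.$$
By \eqref{eq:positive}, $-o(1)\leq\varphi_\Pi\leq1+o(1)$. Proposition \ref{prop:flow} says that
\begin{equation}\label{eq:scaling}
f_1\circ e^{t\xi}=f_1+o(1)r^2,\qquad f_2\circ e^{t\xi}=e^{2t}f_2+o(1)r^2.
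\end{equation}

\begin{prop}\label{prop:subspaces}
Let $V_2$ be the sum of the generalized eigenspaces of $e^\xi$ whose eigenvalues satisfy $|\nu|^{2c}>e$, and let $V_1$ be the sum of the others. For large $i$ both are non-zero, and
$$\max_{\mathbb P(V_1)}\varphi_\Pi\to0,\qquad\min_{\mathbb P(V_2)}\varphi_\Pi\to1.$$
\end{prop}

\begin{proof}
Write $\varphi=\varphi_\Pi$. By \eqref{eq:scaling},
$$\frac{r^2\circ e^{\pm\xi}}{r^2}=1+(e^{\pm2}-1)\varphi+o(1),\qquad\varphi\circ e^{\pm\xi}=\frac{e^{\pm2}\varphi}{1+(e^{\pm2}-1)\varphi}+o(1).$$
Fix $\vep\in(0,\frac14)$ and let $i$ be large. If $\varphi(x)\geq\vep$, then the points $e^{m\xi}x$, $m=1,2,\dots$, eventually enter $\{\varphi\geq1-\vep\}$ and stay there. From then on $r^2$ is multiplied by at least $3$ at each step. Since $r$ is comparable to $|z|^c$ for fixed $i$, it follows that $x\notin V_1$. If $\varphi(x)\leq1-\vep$, then the points $e^{-m\xi}x$ eventually stay in $\{\varphi\leq\vep\}$, where $r^2$ is multiplied by at least $1/2$ at each step. So $x\notin V_2$. Finally, the limit of $\varphi$ is not constant. So if $\vep$ is small, $\varphi$ takes a value in $[\vep,1-\vep]$, and neither $V_1$ nor $V_2$ is all of $V$.
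\end{proof}

\section{Splitting the limit cone}

We keep the projection $\Pi\neq0,I$, and denote the limits of $r,f_1,f_2$ on $\cC_\infty$ by the same letters. Let
$$\cC_1=\{f_2=0\},\qquad\cC_2=\{f_1=0\}.$$
These are Reeb invariant subcones of $\cC_\infty$. Their links $Y_1,Y_2$ are non-empty by Proposition \ref{prop:subspaces}.

\begin{prop}\label{prop:submetry}
Each $x\in\cC_\infty$ has a unique nearest point $\Phi_j(x)$ in $\cC_j$, and $d(x,\cC_1)^2=f_2(x)$, $d(x,\cC_2)^2=f_1(x)$. The map $\Phi=(\Phi_1,\Phi_2):\cC_\infty\to\cC_1\times\cC_2$ is a submetry, and $r^2\circ\Phi_j=f_j$.
\end{prop}

\begin{proof}
Normalize the volume of $\cC$ so that $\{r\leq1\}$ has measure one. Almost every pair $x,y\in\cC$ is joined by a unique minimal geodesic $\gamma:[0,1]\to\cC$, and it avoids $o$. So volume comparison and the segment inequality \cite[Theorem 2.11]{CC1} hold on $\cC$ with their usual proofs. Thus a sequence of non-negative functions tending to zero in $L^1_{loc}$ has integrals over $\gamma$ which tend to zero in $L^1_{loc}(\cC\times\cC)$. Let $H=H_\Pi$ and
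$$\sigma(x,y)=|H^2-H|(y)+\int_\gamma|\nabla H|.$$
Then $\sigma\to0$ in $L^1_{loc}$. Along $\gamma$ there is a parallel orthogonal projection $\Pi_\gamma$ with $|H-\Pi_\gamma|\leq C\sigma(x,y)$.

\smallskip
\emph{Step 1.} Given $a\in\cC_1$, choose $a_i\to a$ such that $\sigma(a_i,\cdot)\to0$ in $L^1_{loc}$, and let $W_a=d(a_i,\cdot)^2-f_2$. Let $\gamma$ join $a_i$ to $y$. The field $E-t\gamma'$ is parallel along $\gamma$, and $|\Pi_\gamma E(a_i)|^2\leq f_2(a_i)+C\sigma$. By \eqref{eq:euler}, up to errors which tend to zero locally in measure as functions of $y$,
$$\nabla f_2=2\Pi_\gamma\gamma',\quad f_2=|\Pi_\gamma\gamma'|^2,\quad\nabla W_a=2(1-\Pi_\gamma)\gamma',\quad W_a=|(1-\Pi_\gamma)\gamma'|^2.$$
All these quantities are locally bounded. The same argument applies to $W'_b=d(b_i,\cdot)^2-f_1$ for $b\in\cC_2$. So in $L^1_{loc}$,
\begin{equation}\label{eq:eikonal}
\begin{aligned}
H\nabla W_a&\to0,&|\nabla W_a|^2-4W_a&\to0,\\
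(1-H)\nabla W'_b&\to0,&\quad|\nabla W'_b|^2-4W'_b&\to0.
\end{aligned}
\end{equation}
In particular the limits of $W_a$ and $W_b'$ are non-negative. Let $\rho_a$ and $\rho'_b$ be their square roots.

Given $x,y\in\cC_\infty$, choose approximating points for which $\sigma$, and the integrals over $\gamma$ of the four errors in \eqref{eq:eikonal}, tend to zero. Then
$$|(W_a\circ\gamma)'|\leq2\,|W_a\circ\gamma|^{1/2}\,|(1-\Pi_\gamma)\gamma'|+o(1)$$
in $L^1[0,1]$, and similarly for $W_b'$ with $|\Pi_\gamma\gamma'|$. The two norms are constant along $\gamma$, and their squares add up to $|\gamma'|^2$. Passing to the limit and integrating,
\begin{equation}\label{eq:lip}
(\rho_a(x)-\rho_a(y))^2+(\rho'_b(x)-\rho'_b(y))^2\leq d(x,y)^2.
\end{equation}

\emph{Step 2.} Let $W$ be one of $f_1$, $f_2$, $W_a+W'_b$, and let $W_\infty$ be its limit. We claim that every $x\in\cC_\infty$ is within distance $\sqrt{W_\infty(x)}$ of a zero of $W_\infty$.

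In each case $|\nabla W|\leq C(1+r)$, $\Delta W\leq C$, and $|\nabla W|^2-4W\to0$ in $L^1_{loc}$. We may assume that $W$ is smooth away from $o$. Indeed, in the cosine law for $d(a_i,\cdot)^2$ and $d(b_i,\cdot)^2$ we can replace $\cos d_Y$ by its evolution under the heat flow of $Y$ for a sufficiently short time, and the three properties persist. The flow of $-\frac12\nabla W$ has Jacobian at least $e^{-Ct}$ for $t\geq0$. Almost every trajectory avoids $o$, since a trajectory reaching $o$ spends time at least $\vep/C$ in $\{r\leq\vep\}$, a set of measure $\vep^{2N}$. So for each $t_0$ there are points $x_i\to x$ along whose trajectories $|\nabla W|^2-4W\to0$ in $L^1[0,t_0]$. On such a trajectory $W=e^{-2t}W(x_i)+o(1)$, and the length is at most $\sqrt{W_\infty(x)}+o(1)$. The claim follows on letting $i\to\infty$ and then $t_0\to\infty$.

\smallskip
\emph{Step 3.} Since $\rho_a^2\geq0$ for all $a\in\cC_1$, Step 2 gives $d(x,\cC_1)^2=f_2(x)$. Let $y\in\cC_1$ be a nearest point to $x$. Apply \eqref{eq:lip} with $b=o$, so that $\rho_b'=\sqrt{f_2}$. We get $\rho_a(x)=\rho_a(y)=d(y,a)$ for every $a\in\cC_1$. Thus $y=\Phi_1(x)$ is unique. Arguing in the same way for $\cC_2$, we have
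$$\rho_a=d(\Phi_1(\cdot),a),\qquad\rho_b'=d(\Phi_2(\cdot),b).$$
Taking $a=b=o$ gives $r^2\circ\Phi_j=f_j$. Taking $(a,b)=\Phi(x)$ in \eqref{eq:lip} shows that $\Phi$ is $1$-Lipschitz. Finally, Step 2 for $W_a+W_b'$ says that $\Phi^{-1}(a,b)$ contains a point within distance $d(\Phi(x),(a,b))$ of $x$. So $\Phi$ is a submetry.
\end{proof}

For non-collapsing sequences we also need the K\"ahler-Ricci flow $\partial_t\omega=-\Rc(\omega)$. It preserves $\BK\geq0$ by \cite{Mok}. It also preserves $\BK\geq2$, because the reaction term for $\Rm-\Rm_0$ differs from Mok's by terms with non-negative bisectional curvature (cf.\ \cite{CST}). If $c_\infty>0$, then by \cite{BCW,LT} (see also the proof of \cite[Proposition 4.1]{Lott}) the flows starting at $\omega_i$ exist on a fixed interval $[0,t_0]$ and satisfy
\begin{equation}\label{eq:krf}
|\Rm|\leq C/t,\qquad\mathrm{inj}\geq C^{-1}\sqrt t,\qquad d_0-C\sqrt t\leq d_t\leq d_0.
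\end{equation}

\begin{prop}\label{prop:noncollapsed}
Suppose that $c_\infty>0$. Then $\Phi$ is an isometry, and the last two assertions of Theorem \ref{join} hold. If moreover $c_\infty<1$, then $\Pi$ is central in $\cA$.
\end{prop}

\begin{proof}
\emph{Step 1. Identifying $\cC_\infty$ with $V$.} By \eqref{eq:krf} and Hamilton's compactness theorem, a subsequence of the flows converges on $(0,t_0]$, modulo diffeomorphisms, to a K\"ahler-Ricci flow $\omega_\infty(t)$ with $\BK\geq2$. The limit manifold is again $\mathbb P(V)$. Its complex structure is locally rigid, as $H^1(\PP^n,T\PP^n)=0$, so the diffeomorphisms can be taken to be biholomorphic. By \eqref{eq:krf} the distance functions of the $\omega_i$ converge uniformly to a distance $d$ which induces the usual topology, and $M_\infty=(\mathbb P(V),d)$. Next,
$$\omega_i(t)=\omega_i(t_0)+(t_0-t)\Rc(\omega_i(t_0))-\ddbar\int_t^{t_0}\log\frac{\omega_i(s)^n}{\omega_i(t_0)^n}\,ds,$$
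and the integrand lies between $0$ and $C\log(t_0/s)$. So after multiplication by constants, the $r_i$ converge locally uniformly on $V$ to a continuous function $r_\infty$, positive away from $0$. For the same reason the potentials of $\omega_\infty(t)$ converge to $\log r_\infty^2$ as $t\to0$, locally uniformly on $V\setminus\{0\}$.

The linear coordinates on $V$ are homogeneous harmonic functions on $\cC$ of degree $1/c\geq1$, uniformly bounded on $Y$. By the Cheng-Yau gradient estimate they are uniformly Lipschitz on bounded sets, so they subconverge to a continuous proper map $\cC_\infty\to V$. This map is $\CC^*$-equivariant, sends only $o$ to $0$, and covers the identification of $M_\infty$ with $\mathbb P(V)$. Since $\CC^*$ acts freely on $V\setminus\{0\}$, it is a homeomorphism. So we may identify $\cC_\infty$ with $V$, and then the distance functions of the cones, as well as the functions $f_G$, converge locally uniformly.

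\smallskip
\emph{Step 2. The linear splitting.} Write $c=c_\infty$. By Proposition \ref{prop:flow} for $Z=\Pi$ and $Z=\sqrt{-1}\Pi$, the matrices $e^{\zeta\xi}$ are uniformly bounded for complex $|\zeta|\leq1$. By Cauchy's estimate $\xi$ subconverges to a matrix, still called $\xi$, and in the limit
\begin{equation}\label{eq:exact}
f_G\circ e^{\zeta\xi}=f_{G'},\qquad G'=e^{\bar\zeta\Pi}Ge^{\zeta\Pi},\qquad\zeta\in\CC.
\end{equation}
In particular $e^{\sqrt{-1}t\xi}$ preserves $r_\infty$ for real $t$, so $\xi$ is diagonalizable with real eigenvalues. At an eigenvector with eigenvalue $\nu$ we have $e^{2c\nu t}r_\infty^2=f_1+e^{2t}f_2$ for all real $t$. So either $\nu=0$ and $f_2=0$, or $\nu=1/c$ and $f_1=0$. Let $V_1$ and $V_2$ now denote these two eigenspaces. By \eqref{eq:exact} and homogeneity, $f_1(z,w)$ is unchanged by scaling $w$, and $f_2(z,w)$ is unchanged by scaling $z$. Hence
$$f_1(z,w)=r_\infty^2(z,0),\qquad f_2(z,w)=r_\infty^2(0,w),\qquad\cC_j=V_j.$$
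Moreover $e^{2\pi\sqrt{-1}c\xi}$ is the identity. So by \eqref{eq:exact}, $e^{2\pi\sqrt{-1}c\Pi}$ commutes with every element of $\cA$. If $c<1$, this means that $\Pi$ is central.

\smallskip
\emph{Step 3. $\Phi$ is injective.} Fix $(z,w)$ with $w\neq0$, and pull the cone metrics back by $\zeta\mapsto(z,\zeta w)$ to metrics $h_i^2|d\zeta|^2$ on $\CC^*$. Their potentials converge to $f_1(z,w)+|\zeta|^{2c}f_2(z,w)$. So $h_i^2\to h^2$ weakly as measures, where $h=c|\zeta|^{c-1}\sqrt{f_2(z,w)}$. On the sector $\{\zeta=se^{\sqrt{-1}\theta}:\vep\leq s\leq1,\ |\theta|\leq\vep\}$,
$$\iint h_i\,ds\,d\theta\leq\Big(\iint\frac{h_i^2}{h}\,ds\,d\theta\Big)^{1/2}\Big(\iint h\,ds\,d\theta\Big)^{1/2}\longrightarrow\iint h\,ds\,d\theta.$$
So some radial segment of the sector has length at most $\sqrt{f_2(z,w)}+o(1)$. Letting $i\to\infty$ and $\vep\to0$, we get $d((z,w),(z,0))^2\leq f_2(z,w)$. By Proposition \ref{prop:submetry}, $\Phi_1(z,w)=(z,0)$. Similarly $\Phi_2(z,w)=(0,w)$. Thus $\Phi$ is an injective submetry, that is, an isometry.

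\smallskip
\emph{Step 4. The factors.} The pull-back of $\omega_\infty(t)$ by $e^{\sqrt{-1}\theta\xi}$ is another K\"ahler-Ricci flow in the same classes. By the maximum principle, the oscillation of the relative potential of the two flows is non-increasing in $t$. It tends to zero as $t\to0$, because $r_\infty$ is invariant. So $\omega_\infty(t)$ is invariant under this circle action. The components $\mathbb P(V_j)$ of the fixed set are then totally geodesic, and their induced metrics have $\BK\geq2$.

The intrinsic distance of $\mathbb P(V_j)$ at time $t$ is at least $d_t\geq d-C\sqrt t$. It is also at most $d$. Indeed, $V_j$ is a factor of the metric product $\cC_\infty$, so any two points of $\mathbb P(V_j)$ are joined by a minimal $d$-geodesic inside $\mathbb P(V_j)$, and $d_t\leq d$. Hence these metrics converge to $(\mathbb P(V_j),d)$ as $t\to0$.
\end{proof}

\section{Proof of the Theorems}

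For each implication in Theorems \ref{main} and \ref{radius}, it is enough to show that every subsequence has a further subsequence along which the conclusion holds. So we may work in the setting of the previous sections.

\begin{proof}[Proof of Theorem \ref{main}]
If (1) holds, then $\diam(M_\infty)=\pi/2$, and (2) follows from Proposition \ref{prop:eigen}. If (2) holds, then $k\geq1$ and $\cA$ contains a projection $\Pi\neq0,I$. Let $P_i=\mathbb P(V_1)$ and $Q_i=\mathbb P(V_2)$ be given by Proposition \ref{prop:subspaces}. Limits of points of the links lying over $P_i$ and $Q_i$ belong to $Y_1$ and $Y_2$ respectively. By Proposition \ref{prop:submetry}, such points are at distance at least $\sqrt2$ in $\cC_\infty$, and hence at least $\pi/2$ in $Y_\infty$. This proves (3), which clearly implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{join}]
The submetry of Proposition \ref{prop:submetry} preserves the distance to the vertex. It commutes with dilations and with the Reeb flow, by the uniqueness of nearest points. So it restricts to an equivariant submetry $Y_\infty\to Y_1*Y_2$, which is the identity on $Y_1\cup Y_2$. If $c_\infty=0$, the Reeb flow on $Y_\infty$ is trivial. If $c_\infty>0$, apply Proposition \ref{prop:noncollapsed}.
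\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
Clearly (3) implies (1). It implies (2) by spectral convergence \cite{CC3}, since the first eigenvalue of $\PP^n$ has multiplicity $n^2+2n$.

We claim that each of (1) and (2) forces $\cA$ to be non-commutative. For (2) this holds because $\dim\cA=k+1>N$. Suppose that (1) holds and that $\cA$ is commutative. Then $k\geq1$, and $\cA$ is spanned by mutually orthogonal projections $\Pi_0,\dots,\Pi_k$ with sum $I$. The corresponding functions $\psi_0,\dots,\psi_k\in\cE_\infty$ are non-negative and have sum $1$. Each attains the value $1$, by Proposition \ref{prop:subspaces}. Each has a nowhere dense zero set, by Proposition \ref{prop:submetry}, because submetries are open maps. So there is a point $p\in M_\infty$ at which all the $\psi_j$ are positive. Any non-zero $\psi\geq0$ in $\cE_\infty$ is a combination of the $\psi_j$ with non-negative coefficients, and so $\psi(p)>0$. But by (1) there is a point at distance $\pi/2$ from $p$, contradicting Proposition \ref{prop:eigen}. This proves the claim.

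We next show that $c_\infty>0$. Being non-commutative, $\cA$ contains mutually orthogonal non-zero projections $\Pi,\Pi'$ and an element $U$ with $U^*U=\Pi$ and $UU^*=\Pi'$. By Proposition \ref{prop:subspaces} and \eqref{eq:scaling}, $e^{\xi_\Pi}$ has an eigenvalue $\nu$ with $|\nu|^{2c}\to e^2$. Let $\ell\neq0$ be a linear form on $V$ with $\ell\circ e^{\xi_\Pi}=\nu\ell$. Scale it so that $|\ell|^{2c}\leq r^2$, with equality at some $x\in Y$. For each fixed $m\geq1$,
$$|\ell|^{2c}\leq|\nu|^{-2cm}\,r^2\circ e^{m\xi_\Pi}\leq f_\Pi+(e^{-2m}+o(1))r^2.$$
Hence
\begin{equation}\label{eq:form}
|\ell|^{2c}\leq f_\Pi+o(1)r^2,
\end{equation}
and in particular $\varphi_\Pi(x)\to1$. By \eqref{eq:positive}, along a subsequence $G\mapsto\lim\varphi_G(x)$ defines a positive linear functional on $\cA$ which vanishes at $I-\Pi$. By the Cauchy-Schwarz inequality it takes the same value at $G$ and at $\Pi G\Pi$. For the skew-Hermitian element $Z=U-U^*$ we have $\Pi e^{-tZ}\Pi e^{tZ}\Pi=(\cos^2t)\,\Pi$. So Proposition \ref{prop:flow} gives
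\begin{equation}\label{eq:rotation}
f_\Pi(e^{t\xi_Z}x)\to\cos^2t,\qquad r^2\circ e^{t\xi_Z}=(1+o(1))r^2.
\end{equation}
Let $A=\exp(\frac{\pi}{2N}\xi_Z)$, and let $\Lambda$ be the spectral radius of $A^{-1}$. The second relation in \eqref{eq:rotation} shows that $\Lambda^c\to1$. By the Cayley-Hamilton theorem, $x=\sum_{j=1}^N\beta_jA^jx$ with $\sum|\beta_j|\leq(1+\Lambda)^N$. Applying $\ell$, and using \eqref{eq:form} and \eqref{eq:rotation},
$$1=|\ell(x)|^{2c}\leq(1+\Lambda)^{2Nc}\max_{1\leq j\leq N}|\ell(A^jx)|^{2c}\leq4^{Nc}\cos^2\frac{\pi}{2N}+o(1).$$
Therefore $c_\infty>0$.

Since $\Pi$ is not central, Proposition \ref{prop:noncollapsed} now gives $c_\infty=1$. Thus $\Rc(\omega_i)\geq2(n+1)\omega_i$ and the volume of $M_i$ tends to that of $\PP^n$. By the main theorem of \cite{DSS}, such a sequence converges to $(\PP^n,\omega_{\PP^n})$ in the Gromov-Hausdorff sense.
\end{proof}

\begin{rem}
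Applied to a constant sequence, Theorem \ref{join} gives a new proof of the equality case of Theorem \ref{DS}. Indeed, $r^2(z,w)=r^2(z,0)+r^2(0,w)$ is then smooth away from the origin. So each summand is smooth on all of $V_j$ and homogeneous of degree $2c\leq2$. Hence $c=1$ and $r^2$ is a Hermitian form.
\end{rem}

\end{document}
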